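\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\title[The local-global principle for realisability]{An elementary proof of the local-global principle for realisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the cohomology ring $H^*A$ of a differential graded algebra $A$ is graded-commutative and coherent. By a theorem of Huber, a finitely presented graded $H^*A$-module is a direct summand of the cohomology of a differential graded module precisely when all its localisations at graded primes are. We give a short, self-contained proof. It needs only the long exact cohomology sequence and the clearing of denominators, and it uses neither obstruction classes nor localisation of triangulated categories.

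We also give an example which shows that the theorem fails for arbitrary modules, and that realisability does not pass to direct limits.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology $H^*M$ of a dg module $M$ over a dg algebra $A$ is a graded module over $H^*A$. A graded $H^*A$-module is said to be \emph{realisable} if it is isomorphic to a direct summand of some $H^*M$, and \emph{strictly realisable} if it is isomorphic to some $H^*M$. Benson, Krause and Schwede \cite{BKS} attached to each graded module $X$ a class $\kappa(X)\in\Ext^{3,-1}_{H^*A}(X,X)$ which vanishes exactly when $X$ is realisable. This obstruction has been related to Toda brackets by Sagave \cite{Sa} and to matric Massey products by Langer \cite[Sect.~3.1]{La}.

When $H^*A$ is graded-commutative, its modules can be localised at graded primes, even though $A$ itself may be far from commutative. The subject of this note is the first main theorem of Huber's thesis \cite[Thm.~1.1]{Hu}, which says that realisability can be tested one prime at a time.

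\begin{thm}[Local-global principle]\label{main}
Suppose that $A$ is a dg algebra over a commutative ring whose cohomology ring is graded-commutative and coherent, and that $X$ is a finitely presented graded $H^*A$-module. Then each of the following statements implies the other two.
\begin{itemize}
\item[(1)] The module $X$ is realisable.
\item[(2)] For each graded prime ideal $\p\subseteq H^*A$, the module $X_\p$ is realisable.
\item[(3)] For each graded maximal ideal $\m\subseteq H^*A$, the module $X_\m$ is realisable.
\end{itemize}
\end{thm}

The only earlier proof that we know of is Huber's \cite[Sect.~11.2]{Hu}. It applies a theorem of Krause to lift $\p$-localisation to a smashing localisation of the derived category $\D(A)$, and it identifies the graded endomorphism ring of $A$ in the Verdier quotient. The obstruction theory of \cite{BKS} is then used in both categories. Finally, the two obstruction classes are compared by means of the quotient functor and the localisation of $\Ext$ groups.

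Our proof needs none of these steps. For (3)$\Rightarrow$(1) we use one dg module $C$ with a map $\iota\colon X\to H^*C$ through which every map from $X$ to a realisable module factors. The point is to apply this property directly to the canonical maps $X\to X_\m$. A retraction of $\iota$ is the same as a solution in $X$ of a finite system of linear equations, and the factorisations solve this system in each $X_\m$. So no dg module or category has to be localised, and there are no classes to compare. For (1)$\Rightarrow$(2) we enlarge a dg module by explicit pairs of generators until its cohomology has become $\p$-local.

Both constructions have well-known sources. The dg module $C$ is the cone of a free presentation. Benson, Krause and Schwede build $\kappa(X)$ from it, and the fact that $X$ is realisable if and only if $\iota$ splits is theirs \cite[Sect.~3]{BKS}. The enlargement is a case of the small object construction of localisations, as in Bousfield \cite{Bo}, Miller \cite{Mi} and Neeman \cite{Ne}, written out with cocycles. For much stronger results on localising ring spectra and dg algebras, see \cite[Sect.~7.2.3]{Lu} and \cite{BCL}. We prove the little that we need, and no result of these works is assumed.

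\subsection*{Organisation}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}. Section~\ref{sec:example} is a complement, which answers two questions of Huber on modules that are not finitely presented. The further theorems of \cite{Hu}, on smashing localisations and on Hochschild classes, are not treated here.

\subsection*{Notations and conventions}
We write $R=H^*A$ and always assume that $R$ is graded-commutative. Modules are $\mathbb Z$-graded right modules, elements are homogeneous, and maps have degree zero unless we say otherwise. The degree of $x$ is $|x|$, and the class of a cocycle $x$ is $[x]$. Differentials have degree $1$ and satisfy $d(xa)=(dx)a+(-1)^{|x|}x\,da$.

If $x$ is a cocycle of a dg module $M$, then \emph{adjoining a generator $u$ with $du=x$} means forming the dg module $M\oplus uA$, where $uA$ is free on $u$ and $|u|=|x|-1$. Any set of generators can be adjoined at once.

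For a graded prime $\p$, let $S_\p$ be the set of elements of even degree in $R\setminus\p$. These are central, and $X_\p$ is the module of fractions $X[S_\p^{-1}]$, regarded as an $R$-module. Elements of odd degree outside $\p$ become invertible too, since their squares do. Localisation is exact and commutes with direct limits.

The ring $R$ is \emph{coherent} if every finitely generated submodule of a finitely presented module is finitely presented. A map between finitely generated free modules then has a finitely presented image. Its kernel is therefore finitely generated, and hence finitely presented.

\section{Realisability and $\p$-localisation}\label{sec:proof}

We prove one lemma for each direction of the theorem. The first requires no finiteness assumption.

\begin{lem}\label{localise}
For each dg $A$-module $M$ and each graded prime $\p$ of $R$, there is a dg $A$-module $N$ with $H^*N\cong(H^*M)_\p$.
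\end{lem}

\begin{proof}
Consider all triples $(\sigma,x,y)$, where $\sigma\in A$ is a cocycle with $[\sigma]\in S_\p$, and where $x\in M^n$ and $y\in M^{n+|\sigma|-1}$, for some $n$, satisfy $dx=0$ and $dy=x\sigma$. Form $M'$ by adjoining to $M$, for each triple, first a generator $u$ and then a generator $v$ with
\begin{equation}\label{cells}
du=x,\qquad dv=u\sigma-y.
\end{equation}
This is possible because $d(u\sigma-y)=x\sigma-x\sigma=0$.

The quotient $M'/M$ is a direct sum of dg modules $uA\oplus vA$ with $du=0$ and $dv=u\sigma$. Each of these is a shifted mapping cone of left multiplication by $\sigma$ on $A$. Since multiplication by $[\sigma]$ is bijective on $R_\p$, we have $H^*(M'/M)_\p=0$. Thus $(H^*M)_\p\to(H^*M')_\p$ is an isomorphism. Repeat the construction, and let $N$ be the union of $M\subseteq M'\subseteq M''\subseteq\cdots$. Then $(H^*M)_\p\cong(H^*N)_\p$.

Every triple for $N$ occurs at a finite stage, so \eqref{cells} always has a solution $u,v$ in $N$. Let $[\sigma]\in S_\p$. If $[x][\sigma]=0$ in $H^*N$, then there is a triple $(\sigma,x,y)$, and so $[x]=[du]=0$. If $y\in N$ is any cocycle, then the triple $(\sigma,0,y)$ gives a cocycle $u$ with $[u][\sigma]=[y]$. Hence each element of $S_\p$ acts bijectively on $H^*N$, which means that $H^*N\cong(H^*N)_\p$.
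\end{proof}

\begin{lem}\label{cone}
Let $R$ be coherent and $X$ a finitely presented $R$-module. There are a dg $A$-module $C$ with finitely presented cohomology and a map $\iota\colon X\to H^*C$ such that every map from $X$ to a realisable module factors through $\iota$.
\end{lem}

\begin{proof}
Present $X$ by finitely many generators $x_i$ and relations $\sum_i x_i[a_{ij}]=0$, where the $a_{ij}$ are cocycles of $A$. Let $P=\bigoplus_i e_iA$ be free on cocycles $e_i$ of degree $|x_i|$. Form $C$ by adjoining to $P$ generators $f_j$ with $df_j=\sum_i e_ia_{ij}$. The connecting map $\partial\colon H^*(C/P)\to H^{*+1}P$ is the map of finitely generated free modules with matrix $([a_{ij}])$. Its cokernel is $X$, so we get an exact sequence
\[
0\longrightarrow X\xrightarrow{\ \iota\ }H^*C\longrightarrow\Ker\partial\longrightarrow0,
\qquad \iota(x_i)=[e_i].
\]
By coherence $\Ker\partial$ is finitely presented, and hence so is the extension $H^*C$.

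Let $\varphi\colon X\to H^*M$ be a map, and choose cocycles $m_i\in M$ representing $\varphi(x_i)$. The relations of $X$ give elements $n_j\in M$ with $dn_j=\sum_i m_ia_{ij}$. So $e_i\mapsto m_i$ and $f_j\mapsto n_j$ define a map of dg modules $g\colon C\to M$ with $H^*g\circ\iota=\varphi$. If $\varphi$ takes values in a direct summand of $H^*M$, compose $H^*g$ with the projection onto that summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1)$\Rightarrow$(2). If $X$ is a direct summand of $H^*M$, then $X_\p$ is a direct summand of $(H^*M)_\p$. Now apply Lemma~\ref{localise}.

(2)$\Rightarrow$(3). Graded maximal ideals are prime.

(3)$\Rightarrow$(1). Take $\iota\colon X\to H^*C$ from Lemma~\ref{cone}. It suffices to find a map $\rho\colon H^*C\to X$ with $\rho\iota=\id_X$. Present $H^*C$ by finitely many generators $y_j$ and relations $\sum_j y_jb_{jl}=0$. For the finitely many generators $x_i$ of $X$, write $\iota(x_i)=\sum_j y_jc_{ji}$. Giving $\rho$ amounts to giving elements $z_j=\rho(y_j)\in X$ of degree $|y_j|$ such that
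\begin{equation}\label{system}
\sum_j z_jb_{jl}=0\quad\text{for all }l,\qquad
\sum_j z_jc_{ji}=x_i\quad\text{for all }i.
\end{equation}

Let $\m$ be a graded maximal ideal. Since $X_\m$ is realisable, the canonical map $X\to X_\m$ factors through $\iota$. The images of the $y_j$ then solve \eqref{system} in $X_\m$. The system is finite, so we can clear denominators. This gives $s_\m\in S_\m$ and elements $z_{j,\m}\in X$ of degree $|y_j|+|s_\m|$ which satisfy, in $X$,
\[
\sum_j z_{j,\m}b_{jl}=0,\qquad \sum_j z_{j,\m}c_{ji}=x_is_\m .
\]
No graded maximal ideal contains all the $s_\m$. Hence $1=\sum_\m s_\m r_\m$, where almost all $r_\m\in R$ are zero and $|r_\m|=-|s_\m|$. The $r_\m$ have even degree and so are central. Therefore $z_j=\sum_\m z_{j,\m}r_\m$ solves \eqref{system} in $X$.
\end{proof}

\begin{rem}
By Lemma~\ref{localise}, a realisable module of the form $X_\p$ is always a direct summand of some $H^*N$ which is itself $\p$-local. So it makes no difference whether conditions (2) and (3) refer to all dg modules or only to those with local cohomology.
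\end{rem}

\begin{rem}
Huber notes that her theorem holds for the functor $\T(G,-)^*$ in place of $H^*$, where $G$ is a compact object of a compactly generated triangulated category $\T$. The proof above carries over. In Lemma~\ref{cone}, let $C$ be the cone of the map between finite sums of shifts of $G$ given by a presentation of $X$. In Lemma~\ref{localise}, let $M'$ be the cone of the sum of all maps $\Sigma^n\Cone(s)\to M$ with $n\in\mathbb Z$ and $s\in S_\p$, and replace the union by a homotopy colimit $N$. Compactness gives $\T(\Cone(s),N)^*=0$, so that $s$ acts bijectively on $\T(G,N)^*$.
\end{rem}

\section{A counterexample for arbitrary modules}\label{sec:example}

At the end of \cite[Sect.~11.2]{Hu}, Huber leaves open whether the local-global principle holds for all graded modules, and whether direct limits of realisable modules are realisable. The answer to both questions is no. As in \cite{BKS} and \cite{La}, we detect non-realisability by a Massey product. As in Langer's computation for the quaternion group, it comes from a null-homotopy which does not commute with a certain cocycle. Our module is modelled on the group of rational numbers with squarefree denominator.

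\begin{prop}
There are a dg algebra $A$ with graded-commutative Noetherian cohomology ring $R$ and a non-realisable $R$-module $X$ such that
\begin{itemize}
\item[(1)] $X$ is a directed union of finitely presented, strictly realisable modules, and
\item[(2)] $X_\p$ is strictly realisable for each graded prime $\p$ of $R$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k$ be an infinite field of characteristic $2$, and let $\Lambda=k[t,\varepsilon,w]$ with $|t|=|\varepsilon|=0$ and $|w|=-1$. The derivation $\delta=w\,\partial/\partial t$ of $\Lambda$ has square zero. Hence $z^2$ is central in the Ore extension $\Lambda[z;\delta]$, and the quotient by $z^2$ is the algebra
\[
A=\Lambda\oplus\Lambda z,\qquad |z|=-1,\qquad z^2=0,\qquad
z\lambda=\lambda z+\delta(\lambda)\quad(\lambda\in\Lambda).
\]
Since $\varepsilon$ is central, $d\Lambda=0$ and $dz=\varepsilon^2$ make $A$ a dg algebra. Its cohomology is $R=\Lambda/(\varepsilon^2)$. The $R$-module $Y=R/(\varepsilon)=k[t,w]$ is strictly realisable, for it becomes a dg $A$-module with zero differential when $z$ acts as $\delta$.

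Let $q$ run through the finite products of distinct polynomials $t-a$ with $a\in k$, and put
\[
V=\bigcup_q q^{-1}k[t]\subseteq k(t),\qquad
X=V[w]=\bigcup_q q^{-1}Y,
\]
where $\varepsilon$ acts as zero. Then (1) holds. Given $\p$, there is an $a\in k$ such that $t-b\notin\p$ for all $b\ne a$. Thus $X_\p=((t-a)^{-1}Y)_\p\cong Y_\p$, and (2) follows from Lemma~\ref{localise}.

Suppose now that $X\subseteq H^*M$ has a retraction $\rho$. For $v\in V=X^0$, choose a representing cocycle $m\in M^0$ and an element $n\in M^{-1}$ with $dn=m\varepsilon$. Then $n\varepsilon+mz$ is a cocycle of degree $-1$. As $X^{-1}=Vw$, we can define $\nabla(v)\in V$ by
\[
\rho[n\varepsilon+mz]=\nabla(v)\,w .
\]
Any other choice has the form $(m+dl,\ n+l\varepsilon+c)$ with $c$ a cocycle. It changes $n\varepsilon+mz$ by $d(lz)+c\varepsilon$. Since $X\varepsilon=0$, the element $\nabla(v)$ is independent of the choice.

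For $f\in k[t]$ we may therefore compute $\nabla(vf)$ from the pair $(mf,nf)$. The identity $nf\varepsilon+mfz=(n\varepsilon+mz)f+mf'w$ yields
\[
\nabla(vf)=\nabla(v)f+vf'.
\]
Taking $v=(t-a)^{-1}$ and $f=t-a$, we obtain
\[
\nabla(1)=\nabla(v)(t-a)+(t-a)^{-1}.
\]
Elements of $V$ have at most simple poles, so the first summand has no pole at $a$. Thus the rational function $\nabla(1)$ has a pole at every $a\in k$. This is impossible because $k$ is infinite.
\end{proof}

\begin{rem}
Huber also asks whether \emph{strict} realisability is a local property of finitely presented modules when $H^*A$ is coherent. Our argument does not decide this, since it only exhibits $X$ as a direct summand of $H^*C$.
\end{rem}

\end{document}
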